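\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\res}{res}

\begin{document}

\setlist[enumerate]{noitemsep, topsep=0pt}

\title{Computing Exponential Integer Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how hard it is to find an exponential integer part of a countable real closed exponential field. Ressayre proved that one always exists, but his construction can fail to terminate at any computable ordinal. We show that every countable real closed exponential field $R$ has an exponential integer part which is $\Delta^0_2$ relative to $R$, uniformly in $R$. The integer part that we build is also integrally closed in its field of fractions. One jump is necessary, even for models of real exponentiation, and even if we are given the elementary diagram and the natural valuation.
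\end{abstract}

\maketitle

\section{Introduction}

Given a classical existence theorem, computable algebra asks how hard it is to find the object that the theorem provides. For the closure operations on valued fields, this was studied by Smith \cite{Smith} and Harrison-Trainor \cite{HT}. Algebraic closures and Henselizations can be found computably. A $p$-adic closure in general cannot, but it is enough to know the divisibility relation on the value group, so one jump suffices. The existence theorems which are proved by developing a valued field into generalized power series have seemed to be much less effective. This article is about one whose standard proof is known to leave the hyperarithmetical hierarchy altogether, namely Ressayre's theorem on exponential integer parts.

\begin{definition}
A \textit{real closed exponential field} is a real closed field $R$ together with an isomorphism $a \mapsto 2^a$ of ordered groups from $(R,+,<)$ onto $(R^{>0},\cdot,<)$ such that
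\begin{enumerate}
	\item $2^1 = 2$, and
	\item $2^a > a$ for every positive infinite $a$.
\end{enumerate}
We write $\log$ for the inverse map. An \textit{integer part} of $R$ is a discretely ordered subring $I$ such that for each $r \in R$ there is $\lfloor r \rfloor \in I$ with $\lfloor r \rfloor \leq r < \lfloor r \rfloor + 1$. It is an \textit{exponential integer part} if $2^a \in I$ for every positive $a \in I$.
\end{definition}

\noindent Every model of the theory of $(\RR,+,\cdot,<,2^x)$ is a real closed exponential field. There are many others, since nothing requires $2^x$ to be differentiable. The growth axiom used in \cite{DKKL} implies (2). By a theorem of Shepherdson \cite{Shepherdson}, the integer parts of real closed fields are the models of open induction.

\subsection{Finding an Exponential Integer Part}

Mourgues and Ressayre \cite{MR} proved that every real closed field has an integer part, by embedding the field with its natural valuation into a field of generalized power series and truncating. Knight and Lange \cite{KL} showed that for a countable field $R$ this method yields an integer part which is $\Delta^0_{\omega^\omega}(R)$. Ressayre \cite{Ressayre} extended the method to prove that every real closed exponential field has an exponential integer part.

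D'Aquino, Knight, Kuhlmann, and Lange \cite{DKKL} gave a full account of Ressayre's construction and analyzed its complexity. They found a low real closed exponential field, with a $\Delta^0_3$ residue field section and a $\Delta^0_3$ well-ordering, on which the construction is not completed in $L_{\omega_1^{CK}}$. They also observed that for a recursively saturated field, the jump of the elementary diagram computes an exponential integer part. For a general countable $R$, they obtained an exponential integer part lying in a fattening of the least admissible set over $R$. As far as we know, no hyperarithmetical bound was available. We show that one jump is enough.

\begin{theorem}\label{thm:main}
Every countable real closed exponential field $R$ has an exponential integer part $I$ such that
\begin{enumerate}
	\item $I$ is computable from $R'$, uniformly in $R$, and
	\item $I$ is normal, that is, integrally closed in its field of fractions.
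\end{enumerate}
\end{theorem}

\noindent Part (2) appears to be new even with no bound on the complexity. The integer parts obtained by truncation are never normal unless $R$ is Archimedean, because they contain both $a$ and $\sqrt{2}\,a$ for some $a \neq 0$. Our proof uses countability, and we do not know whether (2) holds for uncountable fields.

\subsection{The Jump is Necessary}

The bound in Theorem \ref{thm:main} is optimal. The difficulty does not come only from having to decide which elements are finite. It remains when $R$, with its natural valuation, is a computable valued field in the sense of \cite{HT}, relative to a suitable oracle.

\begin{theorem}\label{thm:lower}
Let $T$ be the theory of $(\RR,+,\cdot,<,2^x)$ and let $X$ be a set which computes $T$. There is a model $R$ of $T$ whose elementary diagram and natural valuation are $X$-computable, such that $X \oplus I$ computes $X'$ for every integer part $I$ of $R$.
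\end{theorem}

\noindent If Schanuel's conjecture is true, then $T$ is decidable \cite{MW} and we can take $X = \varnothing$.

\subsection{The Method}

We do not use power series. We build $I$ one generator at a time: if $z$ does not yet have a floor, we adjoin $z + \epsilon$ for a suitably generic finite $\epsilon$. Adjoining a generic approximation is the method which Wilkie \cite{Wilkie78} introduced to build models of open induction. Van den Dries \cite{vdD80} used it to build normal models, and Je\v{r}\'abek \cite{Jerabek} has used extension arguments for discretely ordered rings to axiomatize the theory of exponential integer parts. In those settings one is free to choose the ambient field. Inside a given field, a discretely ordered subring may not extend to any integer part, as D'Aquino, Knight, and Lange \cite{DKL} showed.

So there are two problems to solve. First, we must never use up the supply of generic elements. We do this by keeping all of the infinite elements of our ring above some fixed infinite element, which is a $\Pi^0_1$ condition. Second, a single $\epsilon$ must work for infinitely many exponential terms in $z + \epsilon$, and $R$ has no saturation. We do this by choosing $\epsilon$ over a subfield which is as close as possible to being closed under logarithms. This choice is analogous to minimizing a predimension, as in Zilber's work on exponential fields \cite{Zilber}.

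\section{Preliminaries}

\subsection{Valued fields}

If $(K,w)$ is a valued field and $F$ is a subfield, we write $wF$ for the value group of $F$ and $\res(F)$ for its residue field. By the \textit{rank} of an abelian group $G$ we mean the dimension of $G \otimes \Q$. We need only the following standard facts; see \cite[Sections 3.2 and 3.4]{EP}.

\begin{lemma}\label{lem:val}
Let $(K,w)$ be a valued field and $F$ a subfield.
\begin{enumerate}
	\item Let $x_1,\ldots,x_n \in K^\times$. Suppose either that their values lie in distinct cosets of $wF$, or that they have value $0$ and their residues are linearly independent over $\res(F)$. Then
	\[ w(f_1x_1 + \cdots + f_nx_n) = \min_i w(f_ix_i) \]
	for all $f_1,\ldots,f_n \in F$. In particular, the $x_i$ are linearly independent over $F$.
	\item The rank of $wK / wF$ is at most the transcendence degree of $K$ over $F$.
\end{enumerate}
\end{lemma}

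\subsection{Valuations on exponential fields}\label{sec:coarse}

Let $R$ be a real closed exponential field. The convex hull $\OO$ of $\Z$ is the ring of \textit{finite} elements. The corresponding valuation $v$ is the \textit{natural valuation}; it is trivial on $\Q$. Since $2^1 = 2$, the exponential maps $\OO$ onto the positive units of $\OO$. So $a \mapsto v(2^a)$ is a $\Q$-linear map from $R$ onto $vR$ with kernel $\OO$. If $a$ is positive and infinite, then for each $n$,
\[ 2^a = \big(2^{a/(n+1)}\big)^{n+1} > \Big(\frac{a}{n+1}\Big)^{n+1} > a^n. \]

Given a positive infinite $g \in R$, let
\[ S_g = \{ s \in R : |s|^n < g \text{ for all } n \geq 1 \}. \]
This is a convex subring containing $\OO$, and so it is the valuation ring of a coarsening $w$ of $v$. Whenever we have fixed $g$, residues are taken with respect to this $w$.

\begin{lemma}\label{lem:coarse}
Let $S = S_g$, and let $\Delta = v(S^\times)$.
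\begin{enumerate}
	\item If $b > 0$ and $b \notin S$, then $w(2^b) < 0$.
	\item If $u$ is a unit of $S$, then $\log |u| \in S$.
	\item The element $\log g$ is positive, infinite, and in $S$.
	\item If $F$ is a subfield of $R$ and $vF \cap \Delta$ has finite rank, then $\res(R)$ has infinite transcendence degree over $\res(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $b$ is infinite, so $2^b > b$ and hence $2^b \notin S$. For (2), we may assume that $u \geq 1$. Then $\log u \geq 0$ is either finite or less than $u$.

Let $\ell_0 = g$ and $\ell_{i+1} = \log \ell_i$. Each $\ell_i$ is positive and infinite, and $\ell_{i+1}^n < \ell_i$ for all $n$. This proves (3). It also shows that $\ell_1,\ell_2,\ldots$ are units of $S$ whose $v$-values lie in distinct Archimedean classes, so that $\Delta$ has infinite rank. Now $v$ induces a valuation on $\res(R)$ with value group $\Delta$, under which $\res(F)$ has value group $vF \cap \Delta$. So (4) follows from Lemma \ref{lem:val} (2).
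\end{proof}

\subsection{Computability}

A countable real closed exponential field is assumed to have domain $\omega$. We identify it with its atomic diagram in the language $\{+,\cdot,<,2^x\}$, and $R'$ denotes the Turing jump of this diagram. The ring $\OO$ is c.e.\ in $R$. The natural valuation is computable from an oracle for $R$ and $\OO$; see \cite[Section 2.3]{HT}.

\section{Adjoining a generator}

Fix a real closed exponential field $R$. The integer part will have the form $\Z + A$, where $A$ is a complement to $\OO$ in $R$. In this section we define the finite approximations to $A$ and show that they can always be extended.

Given a tuple $\bar{u} = (u_1,\ldots,u_m)$ from $R$, let $A(\bar{u})$ be the smallest $\Q$-subspace of $R$ which contains $u_1,\ldots,u_m$, is closed under multiplication, and contains $2^a$ for each of its elements $a > 0$. We do not put $1$ into $A(\bar{u})$; for the empty tuple, $A(\bar{u}) = \{0\}$. For $\alpha \in \omega^m$, write $\bar{u}^\alpha = u_1^{\alpha_1} \cdots u_m^{\alpha_m}$. Then
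\begin{equation}\label{eq:span}
A(\bar{u}) = \operatorname{span}_\Q \{ \bar{u}^\alpha 2^a : \alpha \in \omega^m,\ 0 \leq a \in A(\bar{u}),\ (\alpha,a) \neq (0,0) \},
\end{equation}
because the right hand side is contained in $A(\bar{u})$ and has the required closure properties.

\begin{definition}
Let $\bar{u}$ be a tuple from $R$.
\begin{enumerate}
	\item $\bar{u}$ is \textit{separated} by $g$ if $g$ is positive and infinite, and $|a| > g$ for each non-zero $a \in A(\bar{u})$.
	\item $\bar{u}$ is \textit{free} if the family $\bar{u}^\alpha 2^a$, indexed by $(\alpha,a) \in \omega^m \times A(\bar{u})$, is linearly independent over $\Q$.
\end{enumerate}
A \textit{condition} is a tuple which is free and is separated by some $g$.
\end{definition}

The new generator will be chosen using the next lemma. We assume no differential equation for $2^x$, but the fact that it is a homomorphism is enough for an argument with differentials in the style of Ax \cite{Ax}.

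\begin{lemma}\label{lem:generic}
Fix a positive infinite $g \in R$. Let $k$ be a subfield of $\res(R)$ over which $\res(R)$ has transcendence degree at least two. There is $\epsilon \in \OO$ such that $\res(\epsilon)$ and $\res(2^\epsilon)$ are algebraically independent over $k$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the space of K\"ahler differentials of $\res(R)$ over $k$. The characteristic is zero, so elements of $\res(R)$ are algebraically independent over $k$ if and only if their differentials are linearly independent. Define additive maps $\mu,\nu \colon \OO \to \Omega$ by
\[ \mu(\epsilon) = d\res(\epsilon), \qquad \nu(\epsilon) = \frac{d\res(2^\epsilon)}{\res(2^\epsilon)}. \]
For each unit $s$ of $S_g$, one of $s$ and $s^{-1}$ is in $\OO$. So the image of $\mu$ spans $\Omega$. Each element of $\OO$ differs by an integer from a positive unit of $\OO$, so the image of $\nu$ also spans $\Omega$.

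Suppose that the lemma fails, so that $\mu(\epsilon) \wedge \nu(\epsilon) = 0$ for all $\epsilon$. A group is not the union of two proper subgroups, and so there is $\epsilon_1$ with $\mu(\epsilon_1) \neq 0$ and $\nu(\epsilon_1) \neq 0$. Choose $\epsilon_2$ with $\mu(\epsilon_1) \wedge \mu(\epsilon_2) \neq 0$. Write $\nu(\epsilon_i) = c_i \mu(\epsilon_i)$. Then
\[ 0 = \mu(\epsilon_1 + \epsilon_2) \wedge \nu(\epsilon_1 + \epsilon_2) = (c_2 - c_1)\, \mu(\epsilon_1) \wedge \mu(\epsilon_2). \]
So $c_1 = c_2$. Call this element $c$, and note that $c \neq 0$.

Let $x_i = \res(\epsilon_i)$ and $y_i = \res(2^{\epsilon_i})$. Then $y_i$ is algebraic over $k(x_i)$, and $c = y_i^{-1}\, dy_i / dx_i$ lies in $k(x_i,y_i)$. Since $x_1$ and $x_2$ are algebraically independent over $k$, it follows that $c$ is algebraic over $k$. So in the function field $k(x_1,y_1)$ of one variable we have $dy_1 / y_1 = c\, dx_1$, with $c$ a non-zero constant. At a pole of $x_1$, the right hand side has a pole of order at least two, while the left hand side has at most a simple pole. This is a contradiction.
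\end{proof}

The next theorem is the heart of the argument. The danger in adjoining a new element is that some new exponential $2^b$ might have the same value as an element which we already have. We would then have no control over their difference, which could be finite and non-zero. We will arrange that, after a first step handled by Lemma \ref{lem:generic}, every new exponential has a new value.

\begin{theorem}\label{thm:extend}
Let $\bar{u}$ be a condition and let $z \in R$ be such that $z \notin A(\bar{u}) + \OO$. There is $\epsilon \in \OO$ such that $(\bar{u},z + \epsilon)$ is a condition.
\end{theorem}
\begin{proof}
Let $\bar{u} = (u_1,\ldots,u_m)$, $A = A(\bar{u})$, and $W = A \oplus \Q z$. Let $\bar{u}$ be separated by $g$, so that $A \cap S_g = \{0\}$. If $W \cap S_g \neq \{0\}$, then $W \cap S_g = \Q(z - a)$ for some $a \in A$. In this case $z - a$ is infinite, and we replace $g$ by the smaller element $|z - a|$. So, writing $S = S_g$, we may assume that
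\begin{equation}\label{eq:W}
W \cap S = \{0\}.
\end{equation}
Let $w$ and $\Delta$ be as in Section \ref{sec:coarse}.

For a subfield $F$ of $R$, let $L(F)$ be the $\Q$-span of $\{\log|f| : f \in F^\times\}$, and let
\[ \delta(F) = \dim_\Q \frac{L(F) + F + S}{F + S}. \]
This measures how far $F$ is from being closed under logarithms modulo $S$. Say that $F$ is \textit{suitable} if
\begin{enumerate}
	\item $F$ contains $W$ and $2^W = \{2^b : b \in W\}$,
	\item $\delta(F)$ is finite, and
	\item $\res(R)$ has infinite transcendence degree over $\res(F)$.
\end{enumerate}

\begin{claim}
The field $E = \Q(\bar{u},z,2^W)$ is suitable.
\end{claim}
\begin{proof}
By \eqref{eq:span}, $E$ contains $W$. Let $W^*$ be a subspace of $W$ of finite dimension $n$. The field $\Q(\bar{u},z,2^{W^*})$ has transcendence degree at most $m + 1 + n$, so its value group under $v$ has rank at most $m + 1 + n$. That group contains $v(2^{W^*})$, which has rank $n$ because $W \cap \OO = \{0\}$. Since $E$ is the directed union of these fields, $vE / v(2^W)$ has rank at most $m + 1$.

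It follows that $L(E)$ has dimension at most $m+1$ modulo $W + \OO$. As $W + \OO \subseteq E + S$, we get $\delta(E) \leq m+1$. By \eqref{eq:W} and Lemma \ref{lem:coarse} (1), $v(2^W) \cap \Delta = \{0\}$. So $vE \cap \Delta$ embeds into $vE / v(2^W)$ and has finite rank. Now apply Lemma \ref{lem:coarse} (4).
\end{proof}

Choose a suitable field $F$ with $\delta(F)$ as small as possible. By Lemma \ref{lem:generic}, choose $\epsilon \in \OO$ such that $\res(\epsilon)$ and $\res(2^\epsilon)$ are algebraically independent over $\res(F)$. Let $y = z + \epsilon$. We will show that $(\bar{u},y)$ is a condition.

We generate $A(\bar{u},y)$ in stages, as in the usual construction of exponential polynomials \cite{vdD84}. Let $V_0 = A + \Q y$. Let $V_{n+1}$ be the $\Q$-span of the products of one or more elements of
\[ V_n \cup \{2^b : 0 < b \in V_n\}. \]
Then $V_0 \subseteq V_1 \subseteq \cdots$ and $A(\bar{u},y) = \bigcup_n V_n$. For $n \geq 1$, the space $V_n$ is closed under multiplication and is contained in the field
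\[ F_n = F(\epsilon, 2^{V_{n-1}}). \]
By \eqref{eq:W}, and since $\epsilon \in S$, we have $V_0 = A \oplus \Q y$ and $V_0 \cap S = \{0\}$. Also, $V_0 \subseteq F + S$.

We will prove the following statements by induction on $n \geq 1$:
\begin{enumerate}
	\item[$(\mathrm{a}_n)$] $V_n \cap (F + S) = V_0$, and hence $V_n \cap S = \{0\}$;
	\item[$(\mathrm{b}_n)$] $wF_n = wF + w(2^{V_{n-1}})$, and $\res(F_n)$ has transcendence degree two over $\res(F)$;
	\item[$(\mathrm{c}_n)$] if $b \in V_n \setminus V_{n-1}$, then $w(2^b) \notin wF_n$.
\end{enumerate}

\begin{claim}
$(\mathrm{a}_1)$ and $(\mathrm{b}_1)$ hold.
\end{claim}
\begin{proof}
Consider the elements
\begin{equation}\label{eq:monomials}
\epsilon^i 2^{q\epsilon} \qquad (i \in \omega,\ q \in \Q).
\end{equation}
Their $F$-span is a ring whose field of fractions is $F_1$. By the choice of $\epsilon$, they have $w$-value $0$ and their residues are linearly independent over $\res(F)$. So by Lemma \ref{lem:val} (1), $wF_1 = wF$, and these residues generate $\res(F_1)$ over $\res(F)$. This gives $(\mathrm{b}_1)$.

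Let $b \in V_1$. We can write
\[ b = P_0(y) + \sum_{j=1}^r P_j(y)\, 2^{c_j}, \]
where the $P_j$ are polynomials over the ring $\Q + A$, $P_0(0) \in A$, and the $c_j = a_j + q_j y$ are positive elements of $V_0$ with $a_j \in A$ and with $q_1,\ldots,q_r$ distinct and non-zero. To see this, collect the terms of $b$ according to the coset of the exponent modulo $A$. In each non-zero coset, factor out $2^c$ for the least exponent $c$ which occurs, and use the fact that $2^a \in A$ for positive $a \in A$.

We have $2^{c_j} = f_j 2^{q_j \epsilon}$, where $f_j = 2^{a_j + q_j z} \in F$. By Lemma \ref{lem:coarse} (1), $w(f_j) = w(2^{c_j}) < 0$. Note also that each non-zero element of $\Q + A$ has $w$-value at most $0$, with equality only if it is rational.

Now suppose that $b \in F + S$. Substitute $y = z + \epsilon$ and expand $b$ as an $F$-linear combination of the elements \eqref{eq:monomials}. By Lemma \ref{lem:val} (1), the coefficient of $\epsilon^i 2^{q\epsilon}$ lies in $S$ whenever $(i,q) \neq (0,0)$. If $j \geq 1$ and $P_j \neq 0$, then one of these coefficients is $f_j$ times the leading coefficient of $P_j$, and this has negative value. So $b = P_0(y)$.

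Suppose that $P_0 = \lambda_e Y^e + \lambda_{e-1} Y^{e-1} + \cdots + \lambda_0$ has degree $e \geq 1$. The coefficient of $\epsilon^e$ is $\lambda_e$, so $\lambda_e$ is a non-zero rational. If $e \geq 2$, then the coefficient $e \lambda_e z + \lambda_{e-1}$ of $\epsilon^{e-1}$ is also in $S$. Since $\lambda_{e-1} \in \Q + A$, this contradicts \eqref{eq:W}. So $b \in A + \Q y = V_0$.
\end{proof}

\begin{claim}
$(\mathrm{a}_n)$ and $(\mathrm{b}_n)$ imply $(\mathrm{c}_n)$.
\end{claim}
\begin{proof}
By $(\mathrm{b}_n)$ and Lemma \ref{lem:coarse} (2), each $b \in R$ with $w(2^b) \in wF_n$ has the form
\begin{equation}\label{eq:log}
b = \log|f| + b^* + s \qquad \text{with } f \in F^\times,\ b^* \in V_{n-1},\ s \in S.
\end{equation}
In particular, $L(F_n) \subseteq L(F) + F_n + S$. So the natural map
\[ \pi \colon \frac{L(F) + F + S}{F + S} \longrightarrow \frac{L(F_n) + F_n + S}{F_n + S} \]
is surjective. Together with $(\mathrm{b}_n)$, this shows that $F_n$ is suitable and that $\delta(F_n) \leq \delta(F)$. By the minimality of $\delta(F)$, the map $\pi$ is injective.

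Now let $b \in V_n$ have $w(2^b) \in wF_n$, and write it as in \eqref{eq:log}. Then $\log|f| \in V_n + S \subseteq F_n + S$. Since $\pi$ is injective, $\log|f| \in F + S$. So $b - b^* \in V_n \cap (F + S) = V_0$, and hence $b \in V_{n-1}$.
\end{proof}

For $n \geq 1$, choose a subspace $C_n$ with $V_n = V_{n-1} \oplus C_n$.

\begin{claim}
$(\mathrm{a}_n)$, $(\mathrm{b}_n)$, and $(\mathrm{c}_n)$ imply $(\mathrm{a}_{n+1})$ and $(\mathrm{b}_{n+1})$.
\end{claim}
\begin{proof}
The $F_n$-span of $2^{C_n}$ is a ring whose field of fractions is $F_{n+1}$. By $(\mathrm{c}_n)$, the values $w(2^c)$ for $c \in C_n$ lie in distinct cosets of $wF_n$. So each non-zero element of this ring, and hence each non-zero element of $F_{n+1}$, has the form $f 2^c (1 + h)$ with $f \in F_n^\times$, $c \in C_n$, and $w(h) > 0$. Thus $wF_{n+1} = wF_n + w(2^{C_n})$ and $\res(F_{n+1}) = \res(F_n)$. This gives $(\mathrm{b}_{n+1})$.

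Let $b \in V_{n+1}$. Collect its terms as before, this time modulo $V_{n-1}$, using the fact that $2^c \in V_n$ for positive $c \in V_{n-1}$. We get
\[ b = b_0 + \sum_{j=1}^r d_j 2^{c_j}, \]
where $b_0 \in V_n$, the $d_j$ are non-zero elements of $\Q + V_n$, and the $c_j$ are positive elements of $V_n$ lying in distinct non-zero cosets of $V_{n-1}$. Since $V_n \cap S = \{0\}$, we have $w(d_j) \leq 0$ and $w(2^{c_j}) < 0$.

Suppose that $b - f \in S$ for some $f \in F$. The elements $b_0 - f$ and $d_j$ are in $F_n$. So by $(\mathrm{c}_n)$ and Lemma \ref{lem:val} (1), for each $j$ we would have
\[ 0 \leq w(b - f) \leq w(d_j 2^{c_j}) < 0. \]
Hence $r = 0$ and $b \in V_n \cap (F + S) = V_0$.
\end{proof}

This completes the induction. By the statements $(\mathrm{a}_n)$, we have $A(\bar{u},y) \cap S = \{0\}$. Since $S$ is convex, Lemma \ref{lem:coarse} (3) shows that $(\bar{u},y)$ is separated by $\log g$.

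It remains to check that $(\bar{u},y)$ is free. Since $A(\bar{u},y) = A \oplus \Q y \oplus C_1 \oplus C_2 \oplus \cdots$, we must show for each $n$ that the products
\[ (\bar{u}^\alpha 2^a) \cdot (y^i 2^{qy}) \cdot 2^{c_1} \cdots 2^{c_n} \qquad (a \in A,\ q \in \Q,\ c_j \in C_j) \]
are linearly independent over $\Q$. The elements $\bar{u}^\alpha 2^a$ lie in $F$, and they are independent over $\Q$ because $\bar{u}$ is free. The elements $y^i 2^{qy}$ lie in $F_1$, and they are independent over $F$ because the elements \eqref{eq:monomials} are. The elements $2^{c_j}$ lie in $F_{j+1}$, and they are independent over $F_j$ by $(\mathrm{c}_j)$. So the products are independent over $\Q$.
\end{proof}

\section{Building the integer part}

The choice of the field $F$ in the previous proof was not effective. This does not matter, because we can recognize a condition when we see one.

\begin{lemma}\label{lem:pi1}
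Let $R$ be countable. Uniformly in $R$, the set of pairs $(\bar{u},g)$ such that $\bar{u}$ is free and separated by $g$ is $\Pi^0_1(R)$, and the set of pairs $(\bar{u},z)$ with $z \in A(\bar{u}) + \OO$ is $\Sigma^0_1(R)$.
\end{lemma}
\begin{proof}
The sets $\OO$ and $A(\bar{u})$ are c.e.\ in $R$, uniformly in $\bar{u}$, and this gives the second statement. The tuple $\bar{u}$ fails to be separated by $g$ if and only if $g \leq n$ for some $n \in \omega$, or $0 < |a| \leq g$ for some $a \in A(\bar{u})$. It fails to be free if and only if there are $r \geq 1$, distinct pairs $(\alpha_1,a_1),\ldots,(\alpha_r,a_r)$ with $a_j \in A(\bar{u})$, and non-zero rationals $q_j$ such that $\sum_j q_j \bar{u}^{\alpha_j} 2^{a_j} = 0$. Both failures are $\Sigma^0_1(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_0,z_1,\ldots$ list the elements of $R$. Using $R'$, we define tuples $\bar{u}_0 \subseteq \bar{u}_1 \subseteq \cdots$, each of which is either empty or a condition, with $z_s \in A(\bar{u}_{s+1}) + \OO$.

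\vspace{5pt}

\noindent\textit{Construction.}

\vspace{5pt}

Let $\bar{u}_0$ be the empty tuple. At stage $s+1$, ask whether $z_s \in A(\bar{u}_s) + \OO$. If so, let $\bar{u}_{s+1} = \bar{u}_s$. If not, search for $y,g \in R$ such that $y - z_s \in \OO$ and $(\bar{u}_s,y)$ is free and separated by $g$. Let $\bar{u}_{s+1} = (\bar{u}_s,y)$ for the first such pair.

\vspace{5pt}

\noindent\textit{End construction.}

\vspace{5pt}

By Lemma \ref{lem:pi1}, $R'$ can answer each question that we asked. If we begin a search, then $z_s$ is infinite, and so $\bar{u}_s$ is a condition even if it is empty. By Theorem \ref{thm:extend}, the search ends.

Let $A = \bigcup_s A(\bar{u}_s)$ and $I = \Z + A$. Then $A$ is a $\Q$-subspace closed under multiplication, and $R = A \oplus \OO$. So $I$ is a ring. Each of its elements is either an integer or infinite, so it is discretely ordered. Given $z_s$, we can search for $a \in A(\bar{u}_{s+1})$ and $n \in \Z$ with
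\[ a + n \leq z_s < a + n + 1. \]
Such $a$ and $n$ exist, so $I$ is an integer part. Moreover, $z_s \in I$ if and only if $z_s = a + n$. So $I$ is computable from $R'$, by a procedure which does not depend on $R$.

Let $a + n$ be a positive element of $I$, with $a \in A$ and $n \in \Z$. If $a = 0$, then $2^{a+n} \in \Z$. Otherwise $a > 0$, and $2^{a + n} = 2^n 2^a$ is a rational multiple of an element of $A$. So $I$ is an exponential integer part.

Finally, we show that $I$ is normal. Let $U$ be the set of all entries of the tuples $\bar{u}_s$. By freeness, $\Q[U]$ is a polynomial ring, and $B = \Q[U][2^A]$ is the group algebra of the torsion-free group $(A,+)$ over $\Q[U]$. So $B$ is a directed union of rings of Laurent polynomials over $\Q[U]$, and hence is normal. The map which sends a non-zero element $\sum_a P_a 2^a$ of $B$ to the least $a$ with $P_a \neq 0$ extends to a valuation on the field of fractions of $B$. By \eqref{eq:span}, $\Q + A$ is the intersection of $B$ with the corresponding valuation ring. So $\Q + A$ is normal.

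Let $r$ be a quotient of elements of $I$ which is integral over $I$. Then $r \in \Q + A$. The image of $r$ under the ring homomorphism $\Q + A \to \Q$ with kernel $A$ is integral over $\Z$, and so is an integer. Thus $r \in I$.
\end{proof}

\section{Coding the jump}

Let $T$ be the theory of $(\RR,+,\cdot,<,2^x)$. By Wilkie's theorem \cite{Wilkie96}, $T$ is o-minimal. In this section \textit{definable} means definable without parameters, unless parameters are mentioned. We use the following consequences of o-minimality (see \cite{vdD98}):
\begin{enumerate}
	\item The definable closure of any subset of a model of $T$ is an elementary submodel.
	\item Given a definable subset of $\RR^n$, each box with non-empty interior contains a smaller such box lying either inside or outside of that set.
	\item If no entry of a tuple $\bar{c}$ is definable over the earlier entries, then $\bar{c}$ lies in the interior of each definable set which contains it.
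	\item A countable definable subset of $\RR$ is finite. So in any model of $T$, the formula defining it is satisfied only by definable elements.
\end{enumerate}

The idea of the proof is that if $\xi$ is very close to a rational number $q$, then $\lfloor \xi x \rfloor - q \lfloor x \rfloor$ must be rational. This lets an integer part recover $q$, and we will choose $q$ so that it bounds a stage in the enumeration of $X'$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix an $X$-computable enumeration of $X'$ in which at most one number enters at each stage. Using $T$, list formulas defining all of the definable real numbers $r_0,r_1,\ldots$. We first build real numbers $\alpha_0,\alpha_1,\ldots$ such that:
\begin{enumerate}
	\item[(i)] the complete type of $(\alpha_e)_{e \in \omega}$ is $X$-computable, and
	\item[(ii)] if $e$ enters $X'$ at stage $s$, then $\alpha_e$ is a rational number different from $r_0,\ldots,r_s$.
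\end{enumerate}

\vspace{5pt}

\noindent\textit{Construction.}

\vspace{5pt}

For each $e$ we keep a closed interval $J_e$ with rational endpoints, beginning with $[0,1]$. It will have non-empty interior until $e$ enters $X'$. If $e$ enters $X'$ at stage $s$, replace $J_e$ by a single rational point of $J_e$ different from $r_0,\ldots,r_s$.

Then, still at stage $s$, consider the $s$th formula $\varphi(y_0,\ldots,y_n)$. For each $J_e$ which is a point, substitute that point for $y_e$. By (2), we can shrink the remaining intervals among $J_0,\ldots,J_n$, keeping their interiors non-empty, so that $\varphi$ has a constant truth value on $J_0 \times \cdots \times J_n$. Using $T$, find such intervals and record the truth value.

\vspace{5pt}

\noindent\textit{End construction.}

\vspace{5pt}

Choose $\alpha_e$ in the intersection of the successive values of $J_e$. Then (i) and (ii) hold.

In an elementary extension of $\RR$, choose $x > \RR$. Then choose positive elements $\eta_0,\eta_1,\ldots$, with $\eta_e$ smaller than each positive element definable over $\RR \cup \{x,\eta_0,\ldots,\eta_{e-1}\}$. Let $\xi_e = \alpha_e + \eta_e$, and let $R$ be the definable closure of $\{x,\xi_0,\xi_1,\ldots\}$. By (1), $R$ is a model of $T$. Each tuple $\bar{c} = (x,\xi_0,\ldots,\xi_n)$ satisfies the hypothesis of (3).

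By o-minimality, a formula $\varphi$, possibly with real parameters, holds of $\bar{c}$ if and only if the following is true in $\RR$: for all sufficiently large $t$, for all sufficiently small $t_0 > 0$, \ldots, for all sufficiently small $t_n > 0$,
\[ \varphi(t,\alpha_0 + t_0,\ldots,\alpha_n + t_n). \]
So by (i), the type of $\bar{c}$ is $X$-computable, uniformly in $n$. Representing the elements of $R$ as $f(\bar{c})$ for definable functions $f$, we get a presentation of $R$ whose elementary diagram is $X$-computable. The element $f(\bar{c})$ is finite if and only if there is a real number $b$ with $|f(\bar{c})| < b$. By the equivalence above, this is again a first-order property of $\alpha_0,\ldots,\alpha_n$. So $\OO$, and hence the natural valuation, is $X$-computable.

Let $I$ be an integer part of $R$, and let $e \in \omega$. Using $X \oplus I$, find a tuple $\bar{c}$ as above and definable functions $f$ and $h$ with
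\[ f(\bar{c}) = \lfloor \xi_e x \rfloor \quad \text{and} \quad h(\bar{c}) = \lfloor x \rfloor. \]
In $\RR$, there are only countably many values which $h$ takes on a set with non-empty interior. Since $h(\bar{c})$ is infinite, it is not a definable element. So by (4), $h$ is not constant on any neighborhood of $\bar{c}$.

Say that $q \in R$ is a \textit{slope} if $f - qh$ is constant on some neighborhood of $\bar{c}$. By what we have just shown, there is at most one slope. In $\RR$, there are only countably many $q$ such that, near some point, $f - qh$ is constant and $h$ is not, since each open box with rational corners gives at most one. So by (4), a slope must be one of the $r_s$.

Suppose that $e \in X'$, and write $\alpha_e = k/l$ with $k,l \in \Z$. Since $\eta_e x < 1$, the element $l \lfloor \xi_e x \rfloor - k \lfloor x \rfloor$ of $I$ is finite, and so it is an integer. Thus $f(\bar{c}) - \alpha_e h(\bar{c})$ is rational. By (3), $\alpha_e$ is a slope.

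We can now decide whether $e \in X'$. Ask the elementary diagram of $R$ whether there is a slope. If there is none, then $e \notin X'$. If there is one, find $s$ such that it is $r_s$. By (ii) and the previous paragraph, $e \in X'$ if and only if $e$ enters $X'$ before stage $s$. So $X \oplus I$ computes $X'$.
\end{proof}

\end{document}
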